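# Entropy production and Lyapunov exponents in the open quantum kicked rotor: a proof of the Zurek–Paz law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The von Neumann entropy of a quantum kicked rotor coupled through its momentum to a heat bath is determined, from the onset of its growth to saturation, in a joint limit of weak noise and small Planck constant. We prove that for most initial coherent states it grows at a rate equal to the local Lyapunov exponent. No ergodicity or hyperbolicity is assumed, so the phase space may be mixed. Temperature and coupling shift the entropy curve but do not change its slope. The law holds for noise amplitudes down to $\hbar^{a}$ for every $a<1$, and fails for $a>1$. For coupled rotors, with noise amplitude at least $\sqrt\hbar$, the rate is the sum of the positive exponents.

## 1. Introduction

A chaotic classical system loses information at a rate given by its Kolmogorov–Sinai (KS) entropy, whereas an isolated quantum system has constant von Neumann entropy. Zurek and Paz [1] proposed that a weak environment reconciles the two. Guided by the inverted oscillator, they conjectured that the open system produces entropy at a rate $h_Q$ equal to the sum of the positive Lyapunov exponents.

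Miller and Sarkar [2] tested this on a kicked rotor coupled to an Ohmic bath. Their numerical results supported a weaker, *modified* conjecture: $h_Q$ increases linearly with a local KS entropy. The slope they found depends on temperature, and there are fluctuations which they attributed to dynamical localization.

Further numerical and approximate analytical support followed [3–6]. In particular, Monteoliva and Paz [4] observed an onset time logarithmic in the noise strength. Goldfriend and Kurchan [6] derived a Pesin relation for Rényi entropies by a second-order expansion in the noise, and argued that it requires a noise variance large compared with $\hbar^2$.

Proofs of linear entropy growth at the Lyapunov rate are available for quadratic Hamiltonians [7, 8]. For quantized maps there are theorems on quantum dynamical entropies [9], an upper bound on the mean von Neumann entropy in terms of one of them [10], and results on relaxation times [11]. For nonlinear open systems, Hernández, Ranard and Riedel proved that the quantum and classical evolutions stay close when the diffusion constant is much larger than $\hbar^{4/3}$, and that this threshold cannot be lowered in general [12]. We know of no proof of the entropy law for a smooth nonlinear system.

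We give one here for the model of [2]. The bath enters through the amplitude $\sigma$ of a random displacement of the angle. For a coherent state centred at a typical point $z$, with Lyapunov exponent $\lambda(z)$, the entropy after $n$ kicks is

$$
S_n(z)=\min\Big\{\ln\frac1\hbar,\ \Big[\lambda(z)\,n+\ln\frac{\sigma\max(\sigma,\sqrt\hbar)}{\hbar}\Big]_+\Big\}+o\Big(\ln\frac1\sigma\Big),\tag{1}
$$

where $[y]_+=\max(y,0)$. This holds as $\sigma\to0$, uniformly for $\hbar\le\sigma^{1+\gamma}$ with any fixed $\gamma>0$, and for $2\le n=O(\ln(1/\sigma))$. It includes variances $\sigma^2$ far below $\hbar^{4/3}$, for which the linear growth ends only after nearly three Ehrenfest times.

Section 2 collects the classical and quantum estimates for the rotor. Section 3 writes the open evolution as a sum over pairs of paths and quantifies decoherence. Section 4 states the theorems precisely, proves them and returns to the modified conjecture. Section 5 concludes.

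## 2. The Kicked Rotor

We treat $d$ rotors at once:

$$
H=\tfrac12p^2+V(q)\sum_n\delta(t-n),\qquad q\in\mathbb R^d/\mathbb Z^d .
$$

The potential $V$ is real analytic and $\det V''$ is not identically zero. The rotor of [2] has $d=1$ and $V=-(K/4\pi^2)\cos2\pi q$, with any $K\neq0$. We use the standard fact that, for such $V$, the set $\{|\det V''|<t\}$ has measure at most $Ct^{1/C}$.

Fix $0<\gamma\le\frac12$ and $\tau\ge1$, and put

$$
L=\ln(1/\sigma),\qquad b=\max(\sigma,\sqrt\hbar),\qquad \ell=\max(\hbar/\sigma,\sqrt\hbar).
$$

Limits are taken as $\sigma\to0$, uniformly over $0<\hbar\le\sigma^{1+\gamma}$ and over times up to $2\tau L$. Thus $b\le\sigma^{1/2}$ and $\ell\le\sigma^\gamma$.

The proofs use a margin $0<c\le\gamma/4$ and a number $\epsilon>0$, chosen small in terms of $c$. We set

$$
\omega=\sigma^{-\epsilon},\qquad R=\omega\sqrt\hbar .
$$

Constants $C$ may depend on $V,d,\tau,c$, but never on $\epsilon$. We adopt three conventions.

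- $X\lesssim Y$ means $X\le\omega^CY$ for small $\sigma$. This absorbs powers of $L$.
- A quantity is *negligible* if it is $O(\sigma^M)$ for every $M$.
- A time $t$ is *short* if $t\le c_0L$. Here $c_0>0$ is so small that each factor $C^t$ arising below is at most $\sigma^{-1/8}$. Any interval we consider splits into at most $C$ short ones.

### 2.1. Classical Features

On the cylinder of points $x=(q,p)$, one period gives the map

$$
f(q,p)=(q+p,\ p-\nabla V(q+p)).
$$

Write $\iota\xi=(\xi,0)$ and $f_\xi(x)=f(x+\iota\xi)$. The map $f$ descends to a volume-preserving map of the torus, with unit cell $\square=[0,1)^{2d}$.

By Oseledets' theorem [13], almost every $z$ has exponents $\pm\lambda_i(z)$, with $\lambda_1(z)\ge\dots\ge\lambda_d(z)\ge0$, and a basis of tangent vectors $e_i^\pm$ such that $\ln|Df^k(z)e_i^\pm|=\pm\lambda_i(z)k+o(|k|)$ as $|k|\to\infty$. We call

$$
h_{KS}(z)=\sum_i\lambda_i(z)
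$$

the local KS entropy. By Pesin's formula [14], its integral over $\square$ is the KS entropy of $f$.

Fix numbers $\ln\sup\|Df\|\ge\lambda_1\ge\dots\ge\lambda_d\ge0$, and put

$$
\Sigma=\sum_i\lambda_i,\qquad \Lambda=\mathrm{diag}(e^{\lambda_1},\dots,e^{\lambda_d},e^{-\lambda_1},\dots,e^{-\lambda_d}).
$$

We split vectors accordingly as $v=(v^+,v^-)$. Let $\Omega$ be the periodic, invariant set on which $\max_i|\lambda_i(z)-\lambda_i|<\epsilon/3\tau$.

Call a point $w$ *good* if there is a real matrix $F_0$ with $|\det F_0|=1$ such that $F_k=Df^k(w)F_0\Lambda^{-k}$ satisfies

$$
\|F_k\|\le\omega,\qquad |\det V''(q(f^kw))|\ge1/\omega\qquad(|k|\le2\tau L).\tag{2}
$$

Then also $\|F_k^{-1}\|\lesssim1$. The good points form a closed periodic set $G$, and

$$
\mathrm{vol}\big((\Omega\setminus G)\cap\square\big)\to0.\tag{3}
$$

Indeed, with the $e_i^\pm$ as columns of $F_0$, the first condition in (2) holds at almost every point of $\Omega$ once $\sigma$ is small. The second fails on volume at most $CL\omega^{-1/C}$.

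A *chain* with noise $\xi=(\xi_k)$ is a sequence of points satisfying

$$
|x_k-f_{\xi_k}(x_{k-1})|\le R,\qquad|\xi_k|\le\omega\sigma .
$$

Let $\bar x_k=f^{k-k_0}w$ be the orbit of a good point, with the $F_k$ relabelled to match. It is itself a chain with zero noise. A chain is *close* if $|x_k-\bar x_k|\lesssim\sigma^c$. For two chains put

$$
\delta_k=x_k-x_k',\qquad\zeta=\xi-\xi',\qquad\Delta=\sqrt\hbar+\max_k|\zeta_k|\lesssim b .
$$

Parts (i) and (ii) below are finite-time forms of the shadowing estimates of Pesin theory [14, 15].

**Lemma 1.**

(i) *Suppose the first chain is close between times $i$ and $k$, in either order, that $|\delta_i|\lesssim b$, and that $be^{\lambda_1|k-i|}\le\sigma^c$. Then $|\delta_k|\lesssim be^{\lambda_1|k-i|}$, and the second chain is close too.*

(ii) *If both chains are close on $[i,j]$, then on that interval*

$$
|\delta_k|\lesssim\Delta+|\delta_i|e^{-\lambda_d(k-i)}+|\delta_j|e^{-\lambda_d(j-k)} .
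$$

(iii) *For $N\ge4$ there is a $2d$-dimensional subspace $Z\subset\mathbb R^{dN}$, depending only on the good orbit, with the following property. If two close chains on $[0,N]$ have the same endpoints and $\zeta\in Z$, then $|\zeta|\lesssim\sqrt\hbar$.*

(iv) *The endpoints of the close chains of length $t$ that start in a given ball of radius $b$ can be covered by $\lesssim e^{\Sigma t}$ balls of radius $b$.*

*Proof.* Put $v_k=F_k^{-1}\delta_k$. While both chains are within $\sigma^{c/2}$ of the orbit, the mean value formula gives

$$
v_{k+1}=(\Lambda+E_k)(v_k+F_k^{-1}\iota\zeta_{k+1})+g_k,\qquad\|E_k\|\le\sigma^{c/4},\quad|g_k|\lesssim\sqrt\hbar .\tag{4}
$$

In particular $v_{k+1}=\Lambda v_k+r_k$, with $|r_k|\le\sigma^{c/4}|v_k|+\omega^C\Delta$.

(i) We have $\|(\Lambda+E_k)^{\pm1}\|\le e^{\lambda_1}(1+C\sigma^{c/4})$. Iterating (4) gives the bound for as long as (4) applies. The bound keeps the second chain within $\omega^C\sigma^c$ of the orbit, hence within $\sigma^{c/2}$ one step further. So (4) applies throughout.

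(ii) Solve for $v^-$ forwards from $i$ and for $v^+$ backwards from $j$:

$$
|v_k|\le|v_i|e^{-\lambda_d(k-i)}+|v_j|e^{-\lambda_d(j-k)}+C\sum_le^{-\lambda_d|k-l|}|r_l| .
$$

Let $\phi_k$ be the right side of (ii). It satisfies $e^{-\lambda_d|k-l|}\phi_l\le\phi_k$. Hence $Y=\max_k|v_k|/\phi_k$ obeys $Y\le\omega^C+CL\sigma^{c/4}Y$, and $Y\lesssim1$.

(iii) Consider those $\zeta$ supported on $k=1,2,N-1,N$, and define

$$
\alpha=\Lambda^{-1}F_1^{-1}\big(Df(\bar x_0)\iota\zeta_1+\iota\zeta_2\big),\qquad
\beta=\Lambda F_{N-1}^{-1}\big(Df(\bar x_{N-2})\iota\zeta_{N-1}+\iota\zeta_N\big).
$$

Since $Df\,\iota\zeta_1+\iota\zeta_2=(\zeta_1+\zeta_2,-V''\zeta_1)$, condition (2) makes $\zeta\mapsto(\alpha,\beta)$ a bijection whose inverse has norm $\lesssim1$. Define $Z$ by $\alpha^-=0$ and $\beta^+=0$.

By (ii), $|v_k|\lesssim\Delta$. As $v_0=v_N=0$, equation (4) gives

$$
0=\Lambda^N\alpha+\beta+\sum_{k<N}\Lambda^{N-1-k}\tilde g_k,\qquad|\tilde g_k|\lesssim\sigma^{c/4}\Delta+\sqrt\hbar .
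$$

The minus component bounds $\beta^-$. The plus component, multiplied by $\Lambda^{-N}$, bounds $\alpha^+$. Thus $\Delta\lesssim\sigma^{c/4}\Delta+\sqrt\hbar$, and so $\Delta\lesssim\sqrt\hbar$.

(iv) Suppose first that $\sigma^{c/4}e^{\lambda_1t}\le1$, and compare every chain with a fixed one. By (4), $|v_k|\lesssim be^{\lambda_1k}$, so $|r_k|\lesssim b$. Therefore $|(v_t^+)_i|\lesssim be^{\lambda_it}$ and $|v_t^-|\lesssim b$, which gives the covering. A general interval splits into at most $C$ intervals of this kind. ∎

### 2.2. Quantum Features

The one-period operator and its displaced version are

$$
U=e^{-iV(\hat q)/\hbar}e^{-i\hat p^2/2\hbar},\qquad U_\xi=Ue^{-i\xi\cdot\hat p/\hbar}.
$$

On $\mathbb R^d$, the packet with centre $x$ and profile $g$ is

$$
(W_xg)(q')=\hbar^{-d/4}e^{ip\cdot(q'-q)/\hbar}\,g\big((q'-q)/\sqrt\hbar\big).
$$

The coherent state has $g(s)=\pi^{-d/4}e^{-s^2/2}$. Summing it over integer translates gives the rotor state $|x\rangle$, and this periodization commutes with $U_\xi$. The norm of $|x\rangle$ is $1+O(e^{-1/C\hbar})$; we normalize the initial state and suppress this factor.

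With $d\mu=dx/(2\pi\hbar)^d$ we have $\int|x\rangle\langle x|\,d\mu=1$. For a set $A$ we write $\hat A=\int_A|x\rangle\langle x|\,d\mu$, so that $0\le\hat A\le1$ and $\mathrm{Tr}\,\hat A\le2\mu(A)$.

The next lemma is a discrete form of standard wave packet estimates [16]. Like Lemma 3 below, it holds both for the rotor and on $\mathbb R^d$.

**Lemma 2.** *Let $J_\xi(y,x)=\langle y|U_\xi|x\rangle$, and let $D$ be the derivative of $f_{\xi_t}\circ\dots\circ f_{\xi_1}$ at $x$. For every $M$,*

$$
|J_\xi(y,x)|\le C_M\big(1+|y-f_\xi x|/\sqrt\hbar\big)^{-M},\tag{5}
$$

$$
|\langle y|U_{\xi_t}\cdots U_{\xi_1}|x\rangle|\le2^{d/2}\|\wedge^dD\|^{-1/2}+C^t\sqrt\hbar .\tag{6}
$$

*Proof.* On $\mathbb R^d$, up to a phase, $U_\xi W_xg=W_{f_\xi x}(e^{-ir}e^{i\nabla^2/2}g)$. Here

$$
r(s)=\hbar^{-1}\big[V(q_1+\sqrt\hbar s)-V(q_1)-\sqrt\hbar\,s\cdot\nabla V(q_1)\big],\qquad q_1=q+p+\xi .
$$

We have $|\nabla r|\le C|s|$, and each higher derivative of $r$ is bounded. For a coherent state the new profile therefore lies in a bounded set of Schwartz functions, which gives (5).

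Now replace $r$ by $\frac12s\cdot V''(q_1)s$, a change of at most $C\sqrt\hbar|s|^3$. The profile then stays Gaussian, with width at most $C^k$ after $k$ steps and final Wigner covariance $\frac12DD^T$. Telescoping bounds the error in norm by $C^t\sqrt\hbar$. The squared overlap of this Gaussian with any coherent state is at most

$$
\det\big(\tfrac12(1+DD^T)\big)^{-1/2}\le2^d/\|\wedge^dD\| .
$$

For the rotor we sum over integer translates of $y$. This preserves (5). By iteration of (5), the $t$-step kernel at distance $u$ from the classical endpoint is at most $C^t(\sqrt\hbar/u)^{d+1}$. So the translates other than the nearest contribute at most $C^t\sqrt\hbar$ to (6). ∎

## 3. Open Dynamics

### 3.1. The Reduced Density Matrix Propagator

In the model of [2], each period multiplies the momentum matrix elements of the state by the bath factor

$$
\exp\Big[-\frac{iA_{\rm b}}{2\hbar}(p^2-p'^2)-\frac{B_{\rm b}}\hbar(p-p')^2\Big].
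$$

The first term renormalizes the moment of inertia. It is removed by multiplying both $\hbar$ and $V$ by $1+A_{\rm b}$, and our $\hbar$ and $V$ are the renormalized quantities. The second term is an average over Gaussian shifts of the angle, with variance $\sigma^2=2\hbar B_{\rm b}$. For the Ohmic bath of [2] at fixed cutoff, $\sigma^2$ is comparable to $\eta(\hbar+k_BT)$, where $\eta$ is the coupling and $T$ the temperature.

The one-step propagator is therefore exactly

$$
\Phi(\rho)=\mathbb E\,U_\xi\rho U_\xi^\dagger,\qquad\xi\sim N(0,\sigma^2I),
$$

and we use the same definition for $d>1$. Put

$$
\psi_n=U_{\xi_n}\cdots U_{\xi_1}|z\rangle,\qquad\rho_n(z)=\mathbb E|\psi_n\rangle\langle\psi_n|,\qquad S_n(z)=-\mathrm{Tr}\,\rho_n\ln\rho_n ,
$$

where the $\xi_k$ are independent.

Inserting the resolution of the identity at every step writes $\psi_n$ as an integral of $|x_n\rangle$ over paths from $x_0=z$, with weight $\prod_kJ_{\xi_k}(x_k,x_{k-1})$. By (5), the total absolute weight is at most $C^n\le\sigma^{-C}$.

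Let $J_\xi^\circ$ equal $J_\xi$ when $|y-f_\xi x|\le R$ and $|\xi|\le\omega\sigma$, and zero otherwise. Noises with $|\xi|>\omega\sigma$ have probability $O(\omega^{-M})$, and we discard them without further comment. For the others, $J_\xi-J_\xi^\circ$ is $O(\omega^{-M})$ in supremum norm and in $L^1(\mu)$ in either variable. This has two consequences:

- Replacing $J$ by $J^\circ$ restricts a path integral to chains, at a cost of at most $C_MnC^n\omega^{-M}$. This is negligible.
- By Schur's test, $J_\xi^\circ$ has norm $1+O(\omega^{-M})$ on $L^2(\mu)$.

### 3.2. Destruction of Coherence

As in the influence functional method [17], $\rho_n$ is an integral of $|x_n\rangle\langle x_n'|$ over pairs of paths from $z$. After truncation, the weight of one step is

$$
\mathcal J^\circ(y,y';x,x')=\mathbb E\big[J_\xi^\circ(y,x)\overline{J_\xi^\circ(y',x')}\big].
$$

A pair of nonzero weight consists of two chains with a common noise.

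**Lemma 3.** *For any $\omega\ge1$, the pairs that violate*

$$
\max_{k\le n}|x_k-x_k'|\le Cn\omega\ell\tag{7}
$$

*have total absolute weight at most $C_MnC^n\omega^{-M}$.*

*Proof.* Write $T_\xi=e^{-i\xi\cdot\hat p/\hbar}$. Completing the square in the momentum representation gives, for any $\kappa\in\mathbb R^d$,

$$
\mathbb E\,T_\xi|x\rangle\langle x'|T_\xi^\dagger
=e^{\frac{\kappa^2}{2\sigma^2}+\frac{\kappa^2}\hbar-\frac{\kappa\cdot(p-p')}\hbar}\;
\mathbb E\Big[e^{i\kappa\cdot\xi/\sigma^2}\,T_\xi|q,p-\kappa\rangle\langle q',p'+\kappa|T_\xi^\dagger\Big].
$$

Take $\kappa$ along $p-p'$, with $|\kappa|=\min(\sigma,\sqrt\hbar)=\hbar/\ell$. Applying (5) to the right side, and adding the truncation error, we find

$$
\iint|\mathcal J^\circ|\,d\mu(y)\,d\mu(y')\le Ce^{-|p-p'|/\ell}+C_M\omega^{-M}.
$$

So the pairs with $|p_k-p_k'|>\omega\ell$ for some $k<n$ have the stated weight.

For the remaining pairs the common noise cancels, and

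$$
|q_{k+1}-q_{k+1}'|\le|q_k-q_k'|+\omega\ell+2R .
$$

Since $R\le\omega\ell$, this gives (7) for $k<n$. The last step follows because $f$ is Lipschitz. ∎

The lemma concerns absolute weights. It therefore survives the insertion of any cutoff on the paths.

### 3.3. The Husimi Distribution Propagator

The exponents are only measurable functions, and noise can carry a point from a chaotic region to a regular one. We show that this is rare on our time scale. Here and below, $\int_\Omega dz$ is taken over $\Omega\cap\square$.

**Lemma 4.** *Uniformly for $1\le k\le2\tau L$, we have $\int_\Omega\mathrm{Tr}\,[\rho_k(z)(1-\hat G)]\,dz\to0$.*

*Proof.* We first pass to $\mathbb R^d$. Expand $\rho_k$ in pairs of paths in $\mathbb R^{2d}$, periodizing only the final states. By Lemma 3, only pairs with $|x_k-x_k'|\le\frac14$ matter. On $\mathbb R^d$, matrix elements of $1-\hat G$ between coherent states are at most $e^{-|x-x'|^2/8\hbar}$. Hence the additional terms produced by periodization are negligible, and it suffices to work on $\mathbb R^d$ with fixed noise.

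Each $U_\xi$ carries Weyl translations by $\mathbb Z^{2d}$ into such translations, up to phases and a shear of the lattice. Let $A$ be a product of kernels $J_\xi$ and periodic indicator functions, containing at least one kernel. Then $|A(y+\mathsf S\nu,x+\nu)|=|A(y,x)|$ for all $\nu\in\mathbb Z^{2d}$ and some lattice shear $\mathsf S$. Unfolding gives

$$
\|A\|_\square^2:=\int_\square dx\int d\mu(y)\,|A(y,x)|^2=\int_\square dy\int d\mu(x)\,|A(y,x)|^2 .
$$

The factors are contractions of $L^2(\mu)$. By the two expressions above, adding one on either side cannot increase $\|A\|_\square$.

For the kernel $A$ of several steps, put $\theta(A)=\|1_{\Omega^c}A1_\Omega\|_\square$. Inserting $1=1_\Omega+1_{\Omega^c}$ shows that $\theta(A_2A_1)\le\theta(A_2)+\theta(A_1)$.

The probability measure $|A(y,x)|^2d\mu(y)\,dx$, with $x\in\square$, has both marginals uniform modulo the lattice. If $A$ covers a short time $t$, then apart from negligible mass $|y-f^tx|\le C^t\omega b\to0$. Since $\Omega$ and volume are invariant, every continuous periodic $g$ satisfies

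$$
\theta(A)^2\le\big\langle|1_\Omega(y)-1_\Omega(f^tx)|\big\rangle\le2\|1_\Omega-g\|_{L^1(\square)}+o(1).
$$

Thus $\theta\to0$ uniformly for short times, and by subadditivity for all $k\le2\tau L$. The integral in the lemma is at most $\theta^2+\mathrm{vol}((\Omega\setminus G)\cap\square)$, and (3) completes the proof. ∎

## 4. Results

**Theorem 1.** *Let $d=1$, let $V$ be real analytic and nonconstant, and put*

$$
s_n(z)=\ln\frac{b^2}\hbar+\min\Big\{\Big[\lambda_1(z)n-\ln\frac b\sigma\Big]_+,\ 2\ln\frac1b\Big\}.
$$

*For all $\gamma,\tau>0$, as $\sigma\to0$ and uniformly in $0<\hbar\le\sigma^{1+\gamma}$,*

$$
\int_\square\ \max_{2\le n\le\tau L}|S_n(z)-s_n(z)|\,dz=o(L).
$$

This is the precise form of (1).

**Theorem 2.** *Let $d\ge1$, let $V$ be real analytic with $\det V''\not\equiv0$, and put*

$$
s_n(z)=d\ln\frac{\sigma^2}\hbar+n\,h_{KS}(z),\qquad\Gamma_n=\{z\in\square:\lambda_1(z)n\le(2-\gamma)L\}.
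$$

*For all $\gamma,\tau>0$, as $\sigma\to0$ and uniformly in $0<\hbar\le\sigma^2$ and $2\le n\le\tau L$,*

$$
\int_{\Gamma_n}|S_n(z)-s_n(z)|\,dz=o(L).
$$

We shall show that $\rho_n$ is close to an operator of norm about $e^{-s_n}$, and that it is essentially confined to about $e^{s_n}$ dimensions.

### 4.1. Qualitative Estimates

#### 4.1.1. The Range of the Spectrum

Define

$$
H_n(u)=\mathrm{Tr}\min(\rho_n,e^{-u})=\min_{0\le P\le1}\big\{e^{-u}\,\mathrm{Tr}P+\mathrm{Tr}(1-P)\rho_n\big\}.\tag{8}
$$

Integrating eigenvalue by eigenvalue gives

$$
S_n+1=\int_0^\infty H_n(u)\,du .\tag{9}
$$

The function $H_n$ takes values in $[0,1]$ and is nonincreasing in $u$. It is nondecreasing in $n$, because the adjoint of $\Phi$ preserves both the trace and the condition $0\le P\le1$. Hence $S_n$ is nondecreasing. Formula (8) also shows that, for Hermitian $X$,

$$
\|X\|\le e^{-u}\quad\Longrightarrow\quad1-H_n(u)\le\|\rho_n-X\|_1 .\tag{10}
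$$

**Lemma 5.** *For $n\ge2$, $v\ge0$ and all $\sigma,\hbar\le1$,*

$$
H_n\big(d\ln(n/\hbar)+v\big)\le Ce^{-v/C}\qquad(z\in\square),\tag{11}
$$

$$
\int_\square\big[1-H_n\big(d\ln(b^2/\hbar)-v\big)\big]dz\le Ce^{-v/C}.\tag{12}
$$

*Proof.* A kick changes $\hat p$ by a bounded operator, so $\mathrm{Tr}\,\hat p^2\rho_n\le Cn^2$. Taking $P$ in (8) to be the projector on $|\hat p|\le ne^{v/2d}$ gives (11).

Inequality (12) is trivial if $\sigma\le\sqrt\hbar$. Otherwise $\ell=\sqrt\hbar$, and it suffices to take $n=2$. For this proof only, let $\omega\ge1$ be a free parameter.

Restrict the two-step path integral to chains $z,x_1,x$ with $|\det V''(q_1)|\ge1/\omega$. The angle of $f_\xi z$ is uniform when $z$ is. So, by (5), the restriction costs at most $C\omega^{-1/C}$ in trace norm, on average over $z$. The resulting amplitude $a_\xi(x)$ is bounded by $C$.

For fixed $z$ and $x$, the chain conditions determine $\nabla V(q_1)$ to within $CR$. Cover the torus by $C\omega^d$ cubes whose side is a small multiple of $1/\omega$. On a cube containing an allowed $q_1$, we have $|\nabla V(q)-\nabla V(q')|\ge|q-q'|/C\omega$. Hence $q_1$, and with it $\xi_1$ modulo $\mathbb Z^d$, lies in $C\omega^d$ balls of radius $C\omega R$. Given $\xi_1$, the noise $\xi_2$ lies in a ball of radius $CR$ modulo $\mathbb Z^d$.

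The periodized Gaussian density is at most $C\sigma^{-d}$. By Cauchy–Schwarz,

$$
\big|\mathbb E\,a_\xi(x)\overline{a_\xi(x')}\big|\le C\omega^{4d}(\hbar/\sigma^2)^d .
$$

Lemma 3 lets us restrict this kernel to $|x-x'|\le CR$, at a cost $C/\omega$. By Schur's test the corresponding operator has norm at most $C\omega^{6d}(\hbar/\sigma^2)^d$. Apply (10) with $C\omega^{6d}=e^v$. ∎

#### 4.1.2. The Noise Threshold

The exponent in the hypothesis $\hbar\le\sigma^{1+\gamma}$ cannot be taken below one.

**Proposition 1.** *If instead $\sigma\le\hbar^{1+\gamma}$, then $S_n(z)\to0$ as $\hbar\to0$, uniformly for $z\in\square$ and $n\le\hbar^{-\gamma/4}$.*

*Proof.* Telescoping gives $\|\psi_n-U^n|z\rangle\|\le C\sum_kk|\xi_k|/\hbar$, whose mean square is at most $Cn^4\sigma^2/\hbar^2\le C\hbar^\gamma$. With $P$ the projector on $U^n|z\rangle$, formula (8) gives $H_n(u)\le e^{-u}+C\hbar^\gamma$. In (9), use this bound up to $u=d\ln(n/\hbar)+\ln(1/\hbar)$, and (11) beyond. ∎

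### 4.2. Quantitative Comparisons

Let $N\ge2$ be even and $m\ge0$, with

$$
be^{\lambda_1N/2}\le\sigma^c,\qquad N+m\le2\tau L,\tag{13}
$$

and put $s=d\ln(b^2/\hbar)+\Sigma N$. We keep only chains that are good at times $N/2$ and $N$. With $x_0=z$ and $x_N=x$, define

$$
a_\xi(x)=1_G(x)\int1_G(x_{N/2})\prod_{k=1}^NJ^\circ_{\xi_k}(x_k,x_{k-1})\prod_{k=1}^{N-1}d\mu(x_k),\qquad
\tilde\psi=\int a_\xi(x)|x\rangle\,d\mu .
$$

Up to a negligible error, $\tilde\psi$ is $\psi_N$ with $\hat G$ inserted at these two times. The insertions change it by at most $\|(1-\hat G)\psi_{N/2}\|+\|(1-\hat G)\psi_N\|$. Since $(1-\hat G)^2\le1-\hat G$, Lemma 4 gives

$$
\int_\Omega\mathbb E\|\psi_N-\tilde\psi\|^2\,dz\to0 .\tag{14}
$$

#### 4.2.1. The Lower Bound

**Proposition 2.** *Assume (13) and $N\ge4$. Suppose either that $\sigma\ge\sqrt\hbar$ and $m=0$, or that $d=1$, $\sigma<\sqrt\hbar$, $\lambda_1>0$ and $m=\lfloor\lambda_1^{-1}\ln(b/\sigma)\rfloor$. Then*

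$$
\int_\Omega\big[1-H_{N+m}(s-C\epsilon L)\big]dz\to0 .
$$

*Proof.* Fix $z$ and $x$ such that $a_\xi(x)\ne0$ for some $\xi$. Choose a chain from $z$ to $x$ with a good midpoint. By (13) and Lemma 1(i), it is close to the orbit of that midpoint. Applying Lemma 1(i) forwards from $z$ and backwards from $x$, we see that *every* chain from $z$ to $x$, with any noise, is close to the same orbit.

*Step 1: the size of an amplitude.* We claim that

$$
|a_\xi(x)|\lesssim e^{-\Sigma N/2}.\tag{15}
$$

This is analogous to the hyperbolic dispersion estimate of Anantharaman and Nonnenmacher [18].

Divide $[0,N]$ into at most $C$ short blocks, with $N/2$ among the division points, and integrate first over the interior of each block. By Lemma 1(ii), two chains from $z$ to $x$ with the same noise differ by $\lesssim\sqrt\hbar$. So each division point ranges over a set of $\mu$-measure $\lesssim1$.

Consider a block of length $t$ starting at time $k$. The exact noisy orbit from its first point is close, by Lemma 1(i). Its derivative $D$ therefore satisfies

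$$
F_{k+t}^{-1}DF_k=\prod\big(\Lambda+O(\sigma^{c/4})\big).
$$

The $d$th exterior power of this product differs from that of $\Lambda^t$ by $o(e^{\Sigma t})$. Hence $e^{\Sigma t}\lesssim\|\wedge^dD\|$. By (6) and the shortness of $t$, the truncated block kernel is $\lesssim e^{-\Sigma t/2}$. Multiplying over the blocks proves (15).

*Step 2: the average over noise.* Condition on the component of $\xi$ orthogonal to the subspace $Z$ of Lemma 1(iii). The component in $Z$ is Gaussian, with density at most $\sigma^{-2d}$. Those of its values for which a chain joins $z$ to $x$ form a set of diameter $\lesssim\sqrt\hbar$. Thus

$$
\mathbb P\big(a_\xi(x)\ne0\big)\lesssim\min\{1,(\hbar/\sigma^2)^d\}=(\hbar/b^2)^d .
$$

With (15) and Cauchy–Schwarz, the kernel $\varrho(x,x')=\mathbb E\,a_\xi(x)\overline{a_\xi(x')}$ of $\tilde\rho=\mathbb E|\tilde\psi\rangle\langle\tilde\psi|$ obeys

$$
|\varrho(x,x')|\lesssim e^{-s}.\tag{16}
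$$

*Step 3: off-diagonal terms.* Expand $\Phi^m(\tilde\rho)$ in pairs of chains on $[0,N+m]$. We claim that every pair obeying (7) has $|\delta_N|\le\omega^{C_1}\sqrt\hbar$, for a suitable constant $C_1$.

If $\sigma\ge\sqrt\hbar$, this is (7) itself. Otherwise $\sqrt\hbar\,e^{\lambda_1m}$ lies between $\ell/C$ and $\ell$, and $\ell\le\sigma^c$. Put $m'=\min(m,N)$. Since $x_N$ is good, Lemma 1(i) makes the first chain close to the orbit of $x_N$ on $[N-m',N+m]$. By (7), the second is close as well. Lemma 1(ii) now gives

$$
|\delta_N|\lesssim\sqrt\hbar+|\delta_{N-m'}|e^{-\lambda_1m'}+\ell e^{-\lambda_1m}\lesssim\sqrt\hbar ,
$$

because either $m'=m$, or $\delta_{N-m'}=\delta_0=0$. This proves the claim. Physically, a bath that resolves only the coarse scale $\ell$ at each step locates the state at time $N$ to within a Planck cell, once it has watched $m$ further steps.

Define

$$
X=\iint_{|x-x'|\le\omega^{C_1}\sqrt\hbar}\varrho(x,x')\,|x\rangle\langle x'|\,d\mu\,d\mu .
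$$

By the claim and Lemma 3, $\|\Phi^m(\tilde\rho-X)\|_1$ is negligible. By (16) and Schur's test, $\|\Phi^m(X)\|\le\|X\|\lesssim e^{-s}$. Since $\Phi$ contracts the trace norm, the result follows from (14) and (10). ∎

#### 4.2.2. The Upper Bound

**Proposition 3.** *Assume (13), and either $m=0$ or $\sigma e^{\lambda_1m}\le\sigma^c\sqrt\hbar$. Then*

$$
\int_\Omega H_{N+m}(s+C\epsilon L)\,dz\to0 .
$$

*Proof.* By (3) we may assume that $z$ is good. Lemma 1(i) and (iv) cover the midpoints of all chains from $z$ by $\lesssim e^{\Sigma N/2}$ balls of radius $b$. In each ball that meets $G$, choose a good point and apply the same statements again.

The supports of all the $a_\xi$ are thereby covered by one family of $\lesssim e^{\Sigma N}$ balls of radius $b$. Let $A$ be the $R$-neighbourhood of their union. It depends on $z$ but not on $\xi$, and $\mathrm{Tr}\,\hat A\lesssim e^s$.

For any real function $\vartheta$, put $\tilde\psi_\vartheta=\int e^{i\vartheta(x)}a_\xi(x)|x\rangle\,d\mu$. Coherent states have Gaussian tails and $\|a_\xi\|_{L^1(\mu)}\le C^N$. Therefore

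$$
\|(1-\hat A)^{1/2}\tilde\psi_\vartheta\|\ \text{ is negligible.}\tag{17}
$$

If $m=0$, we conclude from (14) and (8) with $P=\hat A$.

Let $m>0$. Then $b=\sqrt\hbar$ and $be^{\lambda_1m}\le\sigma^c$. We show that the echo operator [19]

$$
Q=U^{-m}U_{\xi_{N+m}}\cdots U_{\xi_{N+1}}
$$

acts on good coherent states almost as a phase.

Take $x\in G$ and $k<m$, and expand $U^k|x\rangle$ in chains. By Lemma 1(i), its momentum lies within $\omega^C\sqrt\hbar e^{\lambda_1k}$ of the momentum $\bar p_k$ of $f^kx$, apart from a component of negligible norm. For $|\xi|\le\omega\sigma$ it follows that

$$
\big\|(e^{-i\xi\cdot\hat p/\hbar}-e^{-i\xi\cdot\bar p_k/\hbar})U^k|x\rangle\big\|\lesssim\sigma e^{\lambda_1m}/\sqrt\hbar+\sigma^c\le2\sigma^c .
$$

Telescoping over $k$ gives $Q|x\rangle=e^{i\vartheta(x)}|x\rangle+r_x$, with $\|r_x\|\lesssim\sigma^c$. Hence

$$
Q\tilde\psi-\tilde\psi_\vartheta=\int a_\xi(x)\,r_x\,d\mu(x).
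$$

As a function of $(x,z)$, the amplitude $a_\xi$ is the kernel of an operator of norm at most $2$ on $L^2(\mu)$. Its transpose has the same norm on vector-valued functions. For $z\in\square$ the kernel vanishes unless $x\in G$ and $|p|\le CL$. Consequently

$$
\int_\square\|Q\tilde\psi-\tilde\psi_\vartheta\|^2dz\le4\int_{G\cap\{|p|\le CL\}}\|r_x\|^2dx\lesssim\sigma^{2c}.\tag{18}
$$

Take $P=U^m\hat AU^{-m}$ in (8). Then $\mathrm{Tr}P\lesssim e^s$, and

$$
\mathrm{Tr}(1-P)\rho_{N+m}=\mathbb E\|(1-\hat A)^{1/2}Q\psi_N\|^2 .
$$

By (14), (17) and (18), its integral over $\Omega\cap G$ tends to zero. ∎

#### 4.2.3. Proof of the Theorems

In the setting of Theorem 1, put $\Gamma_n=\square$. We claim that for every small $c$, uniformly in $2\le n\le\tau L$,

$$
\int_{\Gamma_n}\big[1-H_n(s_n-6cL)+H_n(s_n+6cL)\big]dz\to0 .\tag{19}
$$

Choose $\epsilon$ so small that the preceding results apply, with $C\epsilon\le c/2$ in Propositions 2 and 3. Finitely many sets $\Omega$ cover almost all of $\square$, so we may work on one of them. On it, replacing $\lambda_i(z)$ by $\lambda_i$ changes $s_n$ by at most $d\epsilon L/3$.

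*The setting of Theorem 2.* If $\Omega$ meets $\Gamma_n$, then $\lambda_1n\le(2-\gamma+\epsilon)L$. So (13) holds for $m=0$ and every even $N\le n+1$. Apply Proposition 2 with the largest even $N\le n$, and Proposition 3 with the smallest even $N\ge n$. Monotonicity of $H_n$ in $n$ gives (19). For $n<4$, use (12) in place of Proposition 2.

*The setting of Theorem 1.* Put

$$
y=\min\big\{[\lambda_1n-\ln(b/\sigma)]_+,\ 2\ln(1/b)\big\}.
$$

For the first term of (19), inequality (12) suffices if $y\le4cL$. Otherwise $\lambda_1>0$. Take $m=\lfloor\lambda_1^{-1}\ln(b/\sigma)\rfloor$, and let $N$ be the largest even integer with $\lambda_1N\le y-2cL$. Then $N\ge4$, $N+m\le n$, and (13) holds. Proposition 2 and monotonicity apply.

For the second term, inequality (11) suffices if $y\ge2\ln(1/b)-4cL$. Otherwise let $m$ be the largest integer in $[0,n]$ with $\lambda_1m\le\ln(b/\sigma)-cL$, or $m=0$ if there is none. Let $N$ be the smallest even integer not less than $\max(n-m,2)$. Then $n\le N+m\le n+2$ and $\lambda_1N\le y+cL+C$, so (13) holds. Proposition 3 and monotonicity apply. This proves (19).

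By (9),

$$
|S_n-s_n|\le1+\int_0^\infty|H_n(u)-1_{u<s_n}|\,du .
$$

On $\Gamma_n$, the number $s_n$ lies in the interval $[d\ln(b^2/\hbar),\,d\ln(1/\hbar)]$, whose length is at most $2dL$. Integrate over $z$. By Lemma 5, values of $u$ outside this interval contribute $O(\ln L)$. By (19) and monotonicity in $u$, values inside contribute at most $12cL+o(L)$. Since $c$ is arbitrary,

$$
\int_{\Gamma_n}|S_n-s_n|\,dz=o(L)
$$

uniformly in $n$. This proves Theorem 2.

To bring the maximum inside the integral in Theorem 1, apply the last estimate on a grid of times with spacing about $cL$. Between grid points $S_n$ is monotone, and $s_n$ changes by at most $(cL+1)\ln\sup\|Df\|$. Letting $c\to0$ finishes the proof. ∎

#### 4.2.4. The Modified Conjecture

For one rotor and $\lambda_1(z)>0$, the linear stage runs from

$$
n_{\rm on}=\frac{\ln(b/\sigma)}{\lambda_1(z)}\qquad\text{to}\qquad n_{\rm sat}=\frac{\ln(1/\sigma b)}{\lambda_1(z)} .
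$$

Let $n_E=\ln(1/\hbar)/2\lambda_1(z)$ be the local Ehrenfest time. If $\sigma=\hbar^a$ with $\frac12\le a<1$, the stage extends from $(2a-1)n_E$ to $(2a+1)n_E$.

Define $h_Q(z)$ as the mean entropy increment per kick over any fixed fraction of this stage, the first two kicks excluded. Theorem 1 gives

$$
h_Q(z)\to h_{KS}(z)\qquad\text{in measure.}\tag{20}
$$

Where $\lambda_1(z)=0$, the same holds over any window of length proportional to $L$ within the range of the theorem.

Thus the modified conjecture holds in the limit, with slope one and intercept zero. The temperature dependence of the slope reported in [2], and the fluctuations about the line, disappear in this limit. Temperature and coupling affect only the onset time and the offset of the curve.

For any $d$ and $\sigma\ge\sqrt\hbar$, take the window $2\le n\le\tau'L$ with $0<\tau'\ln\sup\|Df\|<2$. Theorem 2 gives (20) in $L^1(\square)$. By Pesin's formula, the phase space average of $h_Q$ converges to the KS entropy of $f$.

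Two recent preprints show that this limit is positive for the standard map at all large $K$ [20, 21]. The second proves that the KS entropy lies between $\ln(K+4)-2^{430}$ and $\ln(K+4)$ whenever $K\ge2\pi\exp(2^{50000})$. Combined with Theorem 2, it gives a limiting mean production rate $\ln K+O(1)$ for the rotor of [2]. Our theorems do not depend on these results.

## 5. Conclusion

We have proved the Zurek–Paz law for the open kicked rotor, at every kick strength and without assumptions on the classical dynamics. In the limit considered:

*a)* the production rate equals the Lyapunov exponent of the initial point, and so separates the regular and chaotic parts of a mixed phase space;

*b)* the environment determines when the linear growth begins and ends, but not its slope;

*c)* the threshold for entropy production is $\sigma\sim\hbar$, up to arbitrarily small powers of $\hbar$.

The theorems describe most initial points, not every point. They give no rate of convergence, because Oseledets' theorem supplies none, and so they make no quantitative prediction at the finite parameters used in [2]. The borderline case $\sigma=\hbar^{1+o(1)}$ remains open. For several rotors, so do the regime $\sigma<\sqrt\hbar$ and the times $\lambda_1(z)n\ge2L$.
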